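\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofofthm}[1]{\begin{trivlist}\item[]{\it
Proof of Theorem~#1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\mc{{\mathbb{C}}}
\def\mk{{\mathbb{K}}}
\def\calf{{\mathcal{F}}}
\def\calb{{\mathcal{B}}}
\def\cali{{\mathcal{I}}}
\def\lqm{{\mathcal{L}}_q(M)}
\def\funm{\calf(M)}
\def\funqm{\calf_q(M)}
\def\funqg{\calf_q(G)}
\def\qtr{{\mathrm{Tr}}_q}
\def\lm{{\mathrm{lm}}}
\def\orbclxi{O_{\xi}^{{\mathrm{cl}}}}
\def\funqorb{\calf_q(\orbclxi)}

\begin{document}

\title{A monomial basis for quantized maximal orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Domokos' theorem that certain quotients of the
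reflection equation algebra are quantum deformations of closures of maximal
adjoint orbits, among them the variety of nilpotent matrices.
One explicit basis shows both that the quotient is free and that its classical
limit is reduced. Neither Kostant's theorems nor the corepresentation theory of
the quantum group is used, and the argument covers every maximal orbit.
\end{abstract}
\medskip
\noindent MSC: 16T20; 20G42; 17B37; 13P10

\noindent Keywords: adjoint orbit; reflection equation algebra;
quantum homogeneous space; nilpotent matrices; leading monomial

\bigskip

\section{Introduction}\label{sec:intro}

Let $G=SL(n,\mc)$ act on the space $M$ of complex $n\times n$ matrices by
$(\xi,g)\mapsto g^{-1}\xi g$. The orbit $O_{\xi}$ of $\xi$ is its similarity
class, and we write $\orbclxi$ for its Zariski closure.
The coordinate ring $\calf(V)$ of an affine $G$--variety $V$, such as $M$ or
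$\orbclxi$, is a right comodule algebra over $\calf(G)$.
To quantize $V$ is to deform this algebra together with its coaction.

We work over the local ring $\mk=\mc[q]_{(q-1)}$ of rational functions in $q$
that are regular at $1$. An element of $\mk$ is a unit exactly when its value at
$1$ is non-zero. Let $\funqg$ be the quantum coordinate ring of $G$ over $\mk$,
a Hopf algebra that reduces to $\calf(G)$ modulo $q-1$.
The following notion is taken from \cite{d}.

\begin{definition}\label{def:qdef}
{\rm A right $\funqg$--comodule algebra $A$ is a {\it quantum deformation} of
the affine $G$--variety $V$ if
\begin{itemize}
\item[(i)] $A$ is free over $\mk$;
\item[(ii)] $A/(q-1)A\cong\calf(V)$ as algebras;
\item[(iii)] under this isomorphism, the coaction $A\to A\otimes_{\mk}\funqg$
reduces modulo $q-1$ to the coaction
$\calf(V)\to\calf(V)\otimes_{\mc}\calf(G)$.
\end{itemize}}
\end{definition}

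Call $\xi\in M$ {\it regular} if it has a single Jordan block for each
eigenvalue. These are the matrices whose orbit has maximal dimension.
Let $P$ be the set of regular matrices whose non-zero eigenvalues are simple.
For $\xi\in P$, Domokos \cite{d} proved that the quotient of the reflection
equation algebra $\lqm$ by $n$ explicit coinvariants is a quantum deformation of
$\orbclxi$. Semisimple orbits had been quantized earlier by Donin and Mudrov
\cite{dm}.

In \cite{d}, condition (i) is obtained by embedding the quotient into $\funqg$
as a $\mk$--module. This needs a basis of $\funqg$ made of quantum minors, and
the kernel of the quantum orbit map, which was determined in \cite{dfl} using
corepresentation theory and results of Kostant \cite{kostant}.
Condition (ii) comes from Kostant's description of the vanishing ideal of
$\orbclxi$. Later work suggests another route to (i), namely freeness over the
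coinvariants. Mudrov \cite{mudrov} proved such a result for simply connected
simple groups over $\mc[[\hbar]]$, lifting the Kostant--Richardson theorem by
Nakayama's Lemma. Aizenbud and Yacobi \cite{ay} proved it for quantum matrices
and the reflection equation algebra at a complex $q$ that is not a root of unity.
They pass through a succession of filtrations, ending with the freeness of a
polynomial ring over the symmetric polynomials.
This route leaves (ii) to Kostant's theorem.

Here (i) and (ii) are read off from a single basis. The coefficients of the
characteristic polynomial have antidiagonals as leading monomials.
Since these are {\it pairwise coprime}, we get a basis of $\funm$ adapted to the
ideal, and it lifts to $\lqm$ because a determinant is non-zero at $q=1$.
This gives (i). Since they are {\it squarefree}, the same basis shows that the
classical ideal is radical, which gives (ii).
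No orbit map, no basis of $\funqg$, no degeneration of a non-commutative algebra
and no theorem of Kostant is needed. From quantum algebra we use only the facts
that enter the construction of the quotient, recalled in Section~\ref{sec:main}.
From commutative algebra we use only the Nullstellensatz.

The separate ingredients have precedents. The antidiagonal leading monomials
appear, for a reverse lexicographic order, in the proof by Jeffries, Pandey and
Singh \cite{jps} that the variety of nilpotent matrices is $F$--regular.
Lifting degree by degree from the classical limit is a standard device, used in
this context in \cite{mudrov}. That squarefree leading monomials give a radical
ideal is familiar from the theory of Gr\"obner bases.
Our contribution is to combine these into a short proof of the theorem of
\cite{d}, which also yields an explicit basis and applies to all regular $\xi$.
Each of these steps is proved in Section~\ref{sec:proofs}.

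\section{Main results}\label{sec:main}

We keep the conventions of \cite{d}. With $E_{ij}$ denoting the matrix units, put
\[R=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ii}\otimes E_{jj}
+(q-q^{-1})\sum_{i>j}E_{ij}\otimes E_{ji}.\]
The algebra $\funqm$ of {\it quantum matrices} and the {\it reflection equation
algebra} $\lqm$ are the graded $\mk$--algebras with degree one generators
$X=[x^i_j]$ and $L=[l^i_j]$, and with defining relations
\[R_{12}X_1X_2=X_2X_1R_{12}\qquad\mbox{and}\qquad
R_{21}L_1R_{12}L_2=L_2R_{21}L_1R_{12},\]
respectively. Here the subscripts indicate tensor factors. For $d=1,\ldots,n$ set
\[\tau_d=\sum_{i_1<\cdots<i_d}q^{d(n+1)-2(i_1+\cdots+i_d)}
\sum_{\pi\in{\mathrm{Sym}}_d}(-q)^{{\mathrm{length}}(\pi)}
x^{i_1}_{i_{\pi(1)}}\cdots x^{i_d}_{i_{\pi(d)}}.\]
Then $\funqg=\funqm/(\tau_n-1)$, with generators $t^i_j$ and antipode $S$.
The algebra $\lqm$ is a right $\funqg$--comodule algebra via
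\[\beta(l^i_j)=\sum_{r,s}l^r_s\otimes S(t^i_r)t^s_j,\]
and $u\in\lqm$ is a {\it coinvariant} if $\beta(u)=u\otimes 1$.
The {\it quantum trace} of a matrix $Z=[z^i_j]$ is
$\qtr(Z)=\sum_iq^{n+1-2i}z^i_i$.

The construction in \cite{d} starts from the following earlier results.
\begin{itemize}
\item[(a)] The lexicographically ordered monomials in the $x^i_j$ form a
$\mk$--basis of $\funqm$. (See Theorem 3.5.1 in \cite{pw}. The straightening
relations are defined over $\mk$, and independence may be checked over $\mc(q)$.)
\item[(b)] Majid's transmutation map $\Phi:\funqm\to\lqm$ is a degree preserving
isomorphism of $\mk$--modules. It satisfies $\Phi(1)=1$, $\Phi(X)=L$,
$\Phi(X_1X_2)=R_{12}^{-1}L_1R_{12}L_2$, and in general $\Phi(X_1\cdots X_m)$ is
$L_1\cdots L_m$ with factors $R_{st}^{\pm1}$ inserted.
(See Section 7.4 in \cite{majid}, in particular (7.37), or Section 10.3 in
\cite{ks}.)
\item[(c)] The elements $\Phi(\tau_d)$ and $\qtr(L^d)$ are central coinvariants
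in $\lqm$. (See \cite{dl} for the $\tau_d$, and Section 7.4 and Theorem 10.3.8 in
\cite{majid}. A later account is \cite{jw}.)
\end{itemize}

Let $J_r$ be the upper triangular nilpotent Jordan block of size $r$.
A matrix $\xi\in P$ has a Jordan form
$J(\xi)={\mathrm{diag}}(J_r,\lambda_1,\ldots,\lambda_{n-r})$, where
$0\leq r\leq n$ and the $\lambda_i$ are distinct and non-zero.
Let $\tau_d(\xi)\in\mk$ be the result of substituting $J(\xi)$ for $X$ in
$\tau_d$, and define
\[\funqorb=\lqm/\big(\Phi(\tau_1)-\tau_1(\xi),\ldots,
\Phi(\tau_n)-\tau_n(\xi)\big).\]
The next two statements are Theorems 2.1 and 2.2 of \cite{d}.

\begin{theorem}\label{thm:main1}
For every $\xi\in P$, the algebra $\funqorb$, with the coaction induced by
$\beta$, is a quantum deformation of $\orbclxi$.
\end{theorem}

\begin{theorem}\label{thm:main2}
The algebra $\lqm/(\qtr(L),\ldots,\qtr(L^n))$, with the coaction induced by
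$\beta$, is a quantum deformation of the variety $N$ of nilpotent $n\times n$
matrices.
\end{theorem}

We shall derive both from one statement, which needs a little more notation.
At $q=1$ the matrix $R$ is the identity, and the relations of $\lqm$ say that the
generators commute. Hence
\[\lqm/(q-1)\lqm=\funm=\mc[y_{ij}\mid 1\leq i,j\leq n]\]
as graded algebras, where $y_{ij}$ is the image of $l^i_j$.
A bar will denote images in $\funm$. Let $e_d$ be the sum of the principal
$d\times d$ minors of $Y=[y_{ij}]$, so that $e_1,\ldots,e_n$ are, up to sign, the
coefficients of the characteristic polynomial. Consider the antidiagonals
\[\mu_d=y_{1,d}\,y_{2,d-1}\cdots y_{d,1}\qquad(d=1,\ldots,n),\]
and let $\calb$ be the set of monomials in the $y_{ij}$ divisible by none of
them. For $b\in\calb$, let $\tilde b\in\lqm$ be the corresponding product of the
$l^i_j$, with the factors in any fixed order.

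\begin{theorem}\label{thm:basis}
Let $\xi\in M$ be regular, and let $u_1,\ldots,u_n\in\lqm$ be central
coinvariants with
\[\deg u_d\leq d,\qquad \bar u_d=e_d-e_d(\xi)\qquad(d=1,\ldots,n).\]
Let $\cali$ be the ideal they generate. Then $\lqm/\cali$ is a quantum
deformation of $\orbclxi$, and the classes of the $\tilde b$, $b\in\calb$, form a
$\mk$--basis of it.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Give the variable $y_{ij}$ the {\it weight} $i\cdot j$, and give a monomial the
sum of the weights of its factors. Order the monomials first by degree.
Among monomials of equal degree, let the one of {\it smaller} weight be the
larger, and break the remaining ties lexicographically.
This total order is compatible with multiplication, so the leading monomials of
non-zero polynomials satisfy $\lm(fg)=\lm(f)\lm(g)$.
In the lemmas below, $\xi$, $u_d$ and $\cali$ are as in Theorem~\ref{thm:basis}.

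\begin{lemma}\label{lemma:leading}
We have $\lm(\bar u_d)=\mu_d$ for $d=1,\ldots,n$ {\rm (cf. \cite{jps})}.
\end{lemma}

\begin{proof}
The non-constant monomials of $\bar u_d$ are the products
$\prod_{s=1}^dy_{i_s,i_{\pi(s)}}$ with $i_1<\cdots<i_d$ and
$\pi\in{\mathrm{Sym}}_d$. Such a product has weight
\[\sum_{s}i_s\,i_{\pi(s)}\ \geq\ \sum_{s}s\,\pi(s)\ \geq\ \sum_{s}s\,(d+1-s).\]
The first inequality is strict unless $i_s=s$ for all $s$.
The second is strict unless $\pi$ is decreasing: if $s<t$ and $\pi(s)<\pi(t)$,
then exchanging these two values lowers the sum by $(t-s)(\pi(t)-\pi(s))$.
So $\mu_d$ is the only one of least weight.
\end{proof}

For an $n$--tuple $a$ of non-negative integers write
$u^a=u_1^{a_1}\cdots u_n^{a_n}$, and define $\bar u^a$ and $\mu^a$ likewise.

\begin{lemma}\label{lemma:basis}
The elements $u^a\tilde b$, with $a\in{\mathbb{Z}}_{\geq0}^n$ and $b\in\calb$,
form a $\mk$--basis of $\lqm$. Those with $a\neq0$ form a $\mk$--basis of $\cali$.
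\end{lemma}

\begin{proof}
No two of the $\mu_d$ share a variable, so every monomial is uniquely of the form
$\mu^ab$ with $b\in\calb$. By Lemma~\ref{lemma:leading},
\begin{equation}\label{eq:lm}
\lm(\bar u^ab)=\mu^ab.
\end{equation}
Fix $m$, and consider the pairs $(a,b)$ with $\deg(\mu^ab)\leq m$.
By (\ref{eq:lm}), the corresponding $\bar u^ab$ are triangular with respect to
the monomials, so they form a basis of the space $\funm^{\leq m}$ of polynomials
of degree at most $m$. Their lifts $u^a\tilde b$ lie in $\lqm^{\leq m}$.
This $\mk$--module is free of finite rank by (a) and (b), and its reduction
modulo $q-1$ is $\funm^{\leq m}$. Therefore the coordinate matrix of the lifts in
any basis of $\lqm^{\leq m}$ is square, and its determinant is non-zero at $q=1$.
The determinant is thus a unit of $\mk$, and the lifts form a basis of
$\lqm^{\leq m}$. As $m$ is arbitrary, the first claim follows.

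The basis elements with $a\neq0$ belong to $\cali$. Since the $u_d$ are central,
$\cali$ is spanned by the products $u_d\cdot u^a\tilde b$, and each of these is a
basis element with non-zero exponent.
\end{proof}

\begin{lemma}\label{lemma:radical}
The ideal $\overline{\cali}=(e_1-e_1(\xi),\ldots,e_n-e_n(\xi))$ of $\funm$ is
radical.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:basis}, $\overline{\cali}$ is spanned by the $\bar u^ab$ with
$a\neq0$. By (\ref{eq:lm}), their leading monomials are distinct and lie outside
$\calb$. So no non-zero element of $\overline{\cali}$ has its leading monomial in
$\calb$. Again by Lemma~\ref{lemma:basis}, a non-zero class modulo
$\overline{\cali}$ is represented by a non-zero linear combination $f$ of elements
of $\calb$. The $\mu_d$ are squarefree, so whether a monomial belongs to $\calb$
depends only on which variables occur in it. Hence $\lm(f^r)=\lm(f)^r\in\calb$,
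and $f^r\notin\overline{\cali}$, for all $r\geq1$.
\end{proof}

\begin{lemma}\label{lemma:closure}
The variety $\orbclxi$ consists of the matrices having the same characteristic
polynomial as $\xi$. In other words, it is the zero set of $\overline{\cali}$.
\end{lemma}

\begin{proof}
The characteristic polynomial is constant on $O_{\xi}$, hence on its closure.
Conversely, let $\eta$ have the same characteristic polynomial as $\xi$.
Since $\orbclxi$ is stable under conjugation, we may assume that $\eta$ is in
upper triangular Jordan form. Then $\eta+tJ_n$ has that characteristic polynomial
for every $t\in\mc$. For any $\lambda\in\mc$, deleting the first column and the
last row of $\eta+tJ_n-\lambda I$ leaves a lower triangular matrix whose diagonal
entries are $t$ or $1+t$. So for $t\neq0,-1$ the eigenspaces of $\eta+tJ_n$ are
one-dimensional, and this matrix has the same Jordan form as $\xi$.
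Letting $t\to0$ gives $\eta\in\orbclxi$.
\end{proof}

\begin{proofofthm}{\ref{thm:basis}}
We have $\beta(u_df)=(u_d\otimes1)\beta(f)$ for all $f\in\lqm$, so $\beta$ makes
$A=\lqm/\cali$ a comodule algebra. Lemma~\ref{lemma:basis} gives the stated basis,
hence condition (i) of Definition~\ref{def:qdef}.
By Lemmas~\ref{lemma:radical} and~\ref{lemma:closure} and the Nullstellensatz,
$A/(q-1)A=\funm/\overline{\cali}=\calf(\orbclxi)$, which is (ii).
It suffices to check (iii) on generators, and $\beta(l^i_j)$ reduces to the
function that sends $(\eta,g)$ to the $(i,j)$ entry of $g^{-1}\eta g$.
\end{proofofthm}

\begin{proofofthm}{\ref{thm:main1}}
By (b) and (c), $u_d=\Phi(\tau_d)-\tau_d(\xi)$ is a central coinvariant of degree
$d$. Since $R$ is the identity at $q=1$, the formulae in (b) show that modulo
$q-1$ the map $\Phi$ sends a monomial in the $x^i_j$ to the same monomial in the
$y_{ij}$. Putting $q=1$ in the definition of $\tau_d$ now gives
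$\bar u_d=e_d-e_d(J(\xi))=e_d-e_d(\xi)$. So Theorem~\ref{thm:basis} applies.
\end{proofofthm}

\begin{proofofthm}{\ref{thm:main2}}
Put $u_0=1$, and define $u_1,\ldots,u_n$ by the classical Newton recursion
\[d\,u_d=\sum_{i=1}^d(-1)^{i-1}u_{d-i}\,\qtr(L^i).\]
By (c), $u_d$ is a central coinvariant, homogeneous of degree $d$.
The last summand is $\pm\qtr(L^d)$, so $u_1,\ldots,u_n$ generate the same ideal as
$\qtr(L),\ldots,\qtr(L^n)$. As $\qtr(L^i)$ reduces to ${\mathrm{Tr}}(Y^i)$,
Newton's identities give $\bar u_d=e_d$. Now apply Theorem~\ref{thm:basis} to
$\xi=J_n$, for which $e_d(\xi)=0$, and $\orbclxi=N$ by Lemma~\ref{lemma:closure}.
\end{proofofthm}

\section{Other maximal orbits and quantum spheres}\label{sec:examples}

The method of \cite{d} requires a character of $\funqm$ lying in the orbit of
$\xi$, which is the reason for the hypothesis $\xi\in P$. No character was used
above. For an arbitrary regular $\xi$, Theorem~\ref{thm:basis} applies to
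$u_d=\Phi(\tau_d)-c_d$, where $c_d\in\mk$ is any element with value $e_d(\xi)$ at
$q=1$. The basis depends neither on $\xi$ nor on the $c_d$.

For $n=2$ we have $\mu_1=y_{11}$ and $\mu_2=y_{12}y_{21}$, so the basis consists
of the elements
\[(l^1_2)^r(l^2_2)^s\quad(r,s\geq0),\qquad
(l^2_1)^r(l^2_2)^s\quad(r\geq1,\ s\geq0).\]
At a complex value of $q$, the corresponding quotients are identified with the
Podle\'s spheres \cite{p} in Section 6 of \cite{d}.

\end{document}
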